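\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\QED}{\mbox{\rule[-1.5pt]{6pt}{10pt}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{{\rm e}}
\newcommand{\D}{{\rm d}}
\newcommand{\EE}{{\cal E}}
\newcommand{\OO}{{\cal O}}
\newcommand{\eps}{\varepsilon}

\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{corollary}[claim]{Corollary}
\newtheorem{example}[claim]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Leaky Quantum Graphs: Norm Resolvent Approximation by Point
Interactions \\ at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that every operator $-\Delta-\nu$ in
$L^2(\R^2)$, where $\nu$ is a Kato-class measure of arbitrary sign
and possibly infinite mass, is a norm resolvent limit of
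point-interaction Hamiltonians with centres in the support of $\nu$.
For a graph, the smallest error attainable with $N$ centres per unit
disc is of the exact order $N^{-3/2}$; for an $s$-dimensional measure
the order is $N^{-1/2-1/s}$. We also show that the strong resolvent
approximation of Exner and N\v{e}mcov\'a converges in norm, and we
replace its last hypothesis by a necessary and sufficient condition.
On a ring its error is of the exact order $N^{-1}\log N$.
\end{abstract}


\section{Introduction}

The purpose of this paper is to determine how well the operators in
$L^2(\R^2)$ given formally by
\begin{equation} \label{formal}
H_\nu=-\Delta-\nu\,,
\end{equation}
where $\nu$ is a measure, can be approximated by Hamiltonians with
two-dimensional point interactions \cite{AGHH}. The model case is a
leaky quantum graph, $\nu=\gamma\,\delta(x-\Gamma)$. Such an
approximation turns the spectral problem into one for a matrix. To
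be reliable it should converge in the norm resolvent sense, since
strong convergence does not exclude spurious eigenvalues.

Our starting point is the theorem of Exner and N\v{e}mcov\'a
\cite[Thm.~3.1]{EN}, a planar counterpart of a result of Brasche,
Figari and Teta \cite{BFT}. It gives strong resolvent convergence
for a finite, attractive measure of the Kato class, using $N$ centres
with a common coupling constant proportional to $N$. The centres are
subject to three hypotheses: weak convergence of their distribution,
a Schur-type bound, and uniform convergence of certain singular
Riemann sums. No rate is proved, but the computations of \cite{EN}
for a ring suggest an error like $N^{-a}$ with $a<1$.

Random centres in three dimensions were treated earlier in
\cite{FHT}, and a magnetic field was added in \cite{Oz}. Norm
resolvent convergence is known in dimension one \cite{BFT}. In
dimensions two and three Brasche and O\v{z}anov\'a \cite{BO} obtained
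it for different approximating operators, namely point perturbations
of $-\Delta+\epsilon^2\Delta^2$. The closest recent work is that of
Cafiero, Correggi and Fermi \cite{CCF}, who obtain bounded attractive
potentials from well separated centres, in dimensions two and three
and with external fields. Their convergence is strong, and holds in
norm if the unperturbed operator has compact resolvent. They name
negative coupling constants and closely spaced centres as
difficulties which their method does not cover.

We work in the plane without external fields, and obtain the
following results. Every Kato-class measure, attractive or not,
finite or not, admits a norm resolvent approximation with error
$\OO(N^{-1})$, where $N$ bounds the number of centres in a unit disc.
If the support is $s$-dimensional, the error improves to
$\OO(N^{-1/2-1/s})$, and for $s$-dimensional measures no choice of
centres and boundary conditions does better (Theorem~\ref{rate}).
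This covers infinite graphs as well. For the coupling constants of
\cite{EN}, the first two hypotheses quoted above make strong and norm
convergence equivalent, and either holds if and only if the
electrostatic energies of the configurations converge to that of the
measure (Theorem~\ref{criterion}). Such configurations always exist.

Both theorems come from one estimate, Theorem~\ref{twosided}: for a
stable configuration, the norm of the resolvent difference is
comparable to the size of its action on the constant function. The
resolvent applied to a constant is the torsion, or landscape,
function \cite{FM}. It is well known to govern the convergence of
Dirichlet problems in varying domains \cite{BB}. Conjugation by it
is used in \cite{ADFJM}, and a related representation of point
interactions goes back to \cite{AHS}. In the discrete equations this
conjugation becomes the classical subtraction of the singularity
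\cite{An}.

The paper is arranged as follows. Section~\ref{prelim} introduces
the operators and the notion of stability. The two-sided estimate is
proved in Section~\ref{estimate}. We apply it to prescribed coupling
constants in Section~\ref{prescribed} and to the optimal rate in
Section~\ref{optimal}. The last section deals with a ring. There we
find the exact order of the error, and show that neither the
Schur-type bound nor the energy condition can be omitted.


\section{Preliminaries} \label{prelim}

\subsection{Schr\"odinger operators with signed measures}

For $\kappa>0$ let $G_\kappa(x)=\frac1{2\pi}K_0(\kappa|x|)$ be the
kernel of $(-\Delta+\kappa^2)^{-1}$. We write $G_\kappa\rho$ for its
convolution with a function or a measure $\rho$. Since $\e^tK_0(t)$
is decreasing,
\begin{equation} \label{half}
\e^{\kappa|x|/2}\,G_\kappa(x)\le G_{\kappa/2}(x)\,.
\end{equation}
By a \emph{Kato measure} we mean a difference $\nu=\nu_+-\nu_-$ of
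mutually singular positive Radon measures whose sum $|\nu|$ satisfies
\begin{equation} \label{Kato}
\lim_{h\to0}\,\sup_x\int_{B(x,h)}\big|\log|x-y|\big|\,
\D|\nu|(y)=0\,.
\end{equation}
We use the following standard facts \cite{BEKS,SV}. The measure
$|\nu|$ has no atoms, $G_\kappa(\chi\nu)$ is bounded and continuous
for bounded Borel $\chi$, the norm $\|G_\kappa|\nu|\|_\infty$ tends
to zero as $\kappa\to\infty$, and
$$ \int|u|^2\,\D|\nu|\le\|G_\kappa|\nu|\|_\infty
\left(\|\nabla u\|_2^2+\kappa^2\|u\|_2^2\right),
\qquad u\in H^1(\R^2)\,. $$
Thus the form $\|\nabla u\|_2^2-\int|u|^2\D\nu$ on $H^1(\R^2)$
defines a self-adjoint operator $H_\nu$. If $u\in H^1$ is continuous
and the distribution $-\Delta u-u\nu$ lies in $L^2$, then
$u\in D(H_\nu)$ and $H_\nu u=-\Delta u-u\nu$, because $C_0^\infty$
is a form core.

We call $\kappa$ \emph{admissible} if
\begin{equation} \label{adm}
\|G_{\kappa/4}|\nu|\|_\infty\le\delta_0\,,
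\end{equation}
where $\delta_0\le1/48$ is an absolute constant, to be fixed in
Lemma~\ref{regular}. All large $\kappa$ are admissible. For such a
$\kappa$ the resolvent $R_\nu=(H_\nu+\kappa^2)^{-1}$ exists, and
iteration gives a unique bounded solution of
\begin{equation} \label{phi}
\phi=1+G_\kappa\tau\,,\qquad \tau:=\phi\nu\,.
\end{equation}
It is continuous and $|\phi-1|\le2\delta_0$, so that
$\frac12|\nu|\le|\tau|\le2|\nu|$.

The distance of two self-adjoint operators will be measured by
$$ \varrho(H,H')=\|(H-i)^{-1}-(H'-i)^{-1}\|\,. $$
To pass between two common regular points $\zeta,\zeta_0$ we use the
identity
\begin{equation} \label{move}
R(\zeta)-R'(\zeta)=\big[1+(\zeta-\zeta_0)R(\zeta)\big]
\big[R(\zeta_0)-R'(\zeta_0)\big]
\big[1+(\zeta-\zeta_0)R'(\zeta)\big]
\end{equation}
for their resolvents.

\subsection{Point interactions and their stability}

Let $Y\subset\R^2$ be uniformly discrete, that is, the distances
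between its points have a positive lower bound, and let
$\alpha=(\alpha_y)_{y\in Y}$ be real. With $C_E$ the Euler constant,
the matrix
\begin{equation} \label{Lambda}
\Lambda_\kappa(y,y')=\left\{\begin{array}{ll}
\alpha_y+\frac1{2\pi}\left(\log\frac\kappa2+C_E\right), & y=y',
\\[1mm] -G_\kappa(y-y')\,, & y\ne y', \end{array}\right.
\end{equation}
defines a self-adjoint operator in $\ell^2(Y)$, its off-diagonal part
being bounded. We identify a sequence $c$ with the measure
$\sum c_y\delta_y$. The Hamiltonian $H_{Y,\alpha}$ acts by
$$ (H_{Y,\alpha}+\kappa^2)(g+G_\kappa c)=(-\Delta+\kappa^2)g $$
on the functions $g+G_\kappa c$ with $g\in H^2(\R^2)$,
$c\in D(\Lambda_\kappa)$ and $\Lambda_\kappa c=g|_Y$. It is
self-adjoint and independent of $\kappa$
\cite[Chaps.~II.4, III.4]{AGHH}. The number $-\kappa^2$ is an
eigenvalue exactly when $\ker\Lambda_\kappa\ne\{0\}$. If
$\Lambda_\kappa$ has a bounded inverse, we have Krein's formula
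\begin{equation} \label{krein}
R_Yf:=(H_{Y,\alpha}+\kappa^2)^{-1}f=g+G_\kappa
\big(\Lambda_\kappa^{-1}g|_Y\big)\,,\qquad g=G_\kappa f\,.
\end{equation}
In that case we put $B_z=B(z,1/\kappa)$ and define the
\emph{stability constant}
\begin{equation} \label{S}
S=\sup_z\sum_{y\in Y\cap B_z}\,\sum_{y'\in Y}
|\Lambda_\kappa^{-1}(y,y')|\,\e^{\kappa|y-y'|/4}\,;
\end{equation}
otherwise $S=\infty$. For $S<\infty$ the counterpart of (\ref{phi})
is
\begin{equation} \label{phiY}
\phi_Y=1+G_\kappa\sigma\,,\qquad \sigma=\sum_yq_y\delta_y\,,\qquad
q_y=\sum_{y'}\Lambda_\kappa^{-1}(y,y')\,.
\end{equation}
Note that $|\sigma|(B_z)\le S$ and that $\Lambda_\kappa q=1$ holds
entrywise.

The dilation $x\mapsto\kappa x$, with $\frac1{2\pi}\log\kappa$ added
to each $\alpha_y$, preserves (\ref{adm}), (\ref{Lambda}) and
(\ref{S}), and multiplies the resolvents by $\kappa^2$. In proofs we
may therefore take $\kappa=1$. We drop the index $\kappa$ when it is
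fixed.

\begin{lemma} \label{stable}
The following bounds hold with an absolute constant $C$. \\
(a) If the numbers $w_y=1/\Lambda_\kappa(y,y)$ are bounded and
$$ \theta:=\sup_y\sum_{y'\ne y}G_{\kappa/2}(y-y')\,|w_{y'}|<1\,, $$
then $S\le C(1+\sup|w_y|)/(1-\theta)$. \\
(b) If $Y$ is finite and $H_{Y,\alpha}\ge-\kappa^2/8$, then $S\le C$.
\end{lemma}
{\sl Proof:} Let $\kappa=1$ and write $\Lambda=W^{-1}-G'$, where
$W={\rm diag}(w_y)$ and $G'$ has zero diagonal.

(a) By (\ref{half}), the symmetric matrix
\begin{equation} \label{neumann}
X=\sum_{j\ge0}W(G'W)^j
\end{equation}
satisfies $\sum_{y'}|X(y,y')|\,\e^{|y-y'|/2}\le|w_y|/(1-\theta)$. It
is bounded by Schur's test, and it is a right inverse, hence the
inverse, of the self-adjoint $\Lambda$. Finally, the hypothesis
applied at one point of $Y\cap B_z$ gives
$\sum_{y\in B_z}|w_y|\le\sup|w_y|+C\theta$.

(b) The matrix $\Lambda_\lambda$ is positive definite for large
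$\lambda$ and nonsingular for $\lambda\ge\frac12$, so it is positive
definite for all $\lambda\ge\frac12$. For these $\lambda$ the matrix
$W^{1/2}G'W^{1/2}$ has nonnegative entries and eigenvalues less than
one, hence norm less than one. Thus (\ref{neumann}) converges and has
nonnegative terms. Comparing them by means of (\ref{half}) we get
$$ 0\le\Lambda_1^{-1}(y,y')\le\e^{-|y-y'|/2}\,
\Lambda_{1/2}^{-1}(y,y')\,. $$
Since $G_{1/2}1_{B_z}$ has a positive lower bound on $B_z$, formula
(\ref{krein}) yields
$$ \sum_{y\in B_z,\,y'\in B_{z'}}\Lambda_{1/2}^{-1}(y,y')\le
C\big(1_{B_z},(H_{Y,\alpha}+\tfrac14)^{-1}1_{B_{z'}}\big)
\le8\pi C\,. $$
It remains to combine the two bounds and sum over $z'\in\Z^2$.
\quad\QED


\section{A two-sided estimate of the resolvent difference}
\label{estimate}

Formally, $\phi=\kappa^2R_\nu1$ and $\phi_Y=\kappa^2R_Y1$. We shall
show that these two functions determine the distance between the
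operators. Nothing is assumed about the signs of the coupling
constants, and the constants in the estimate do not involve the
spacing of the centres.

\begin{theorem} \label{twosided}
Let $\nu$ be a Kato measure, $\kappa$ admissible, and $S<\infty$. Put
$$ \eps=\sup_z\,\kappa\,\|\phi_Y-\phi\|_{L^2(B_z)}\,. $$
Then, with an absolute constant $C$, we have $\eps\le C(1+S)$ and
\begin{equation} \label{main}
\frac{\eps}{C\log(2+S)}\,\le\,\kappa^2\,\|R_Y-R_\nu\|\,\le\,
C(1+S)^2\,\eps\,.
\end{equation}
\end{theorem}

For the proof we set $\kappa=1$ and $A=1-\Delta$, and consider real
functions only. If $X$ is one of the spaces $L^p$, $W^{k,p}$ and
$a\in\R^2$, let $X_a$ be the space with the norm
$\sup_z\e^{|z-a|/4}\|f\|_{X(B_z)}$. Then
\begin{equation} \label{CZ}
G:\;L^p_a\to W^{2,p}_a\quad\mbox{is bounded uniformly in $a$,}
\qquad 1<p<\infty\,.
\end{equation}
Indeed, the part of $f$ in $B(z,2)$ is handled by the usual $L^p$
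estimate for $A$, and the rest by the bound $C\e^{-|x|}$ on $G$ and
its derivatives for $|x|\ge1$.

We put $V_a=W^{2,8/5}_a$. By Sobolev's embedding
$V_a\subset W^{1,8}_a\subset L^\infty_a$, and the elements of $V_a$
are H\"older continuous. If $\rho$ is a real measure with
$|\rho|(B_z)\le M$ for all $z$, then $G\rho$ is bounded by $C_pM$ in
$L^p(B_z)$ for $p<\infty$, and in $W^{1,p}(B_z)$ for $p<2$. For
$F={\rm const}+G\rho$ and $v\in V_a$ we obtain, by mollifying $v$,
the product rule
\begin{equation} \label{product}
A(vF)=v\,AF-2\nabla F\cdot\nabla v-F\Delta v\,.
\end{equation}

The first lemma says that division by $\phi$ removes the singularity
which $\nu$ produces in $R_\nu f$.

\begin{lemma} \label{regular}
Let $\delta_0$ be small enough. If $f\in L^2$ is supported in $B_a$,
then $R_\nu f=\phi v$, where $\|v\|_{V_a}\le C\|f\|_2$ and
\begin{equation} \label{veq}
v-\phi\Delta v-2\nabla\phi\cdot\nabla v=f\,,\qquad
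\phi v=Gf+G(v\tau)\,.
\end{equation}
\end{lemma}
{\sl Proof:} Let $\tau'$ be the restriction of $\tau$ to $B(z,2)$.
By (\ref{adm}) its total variation is at most $C\delta_0$, so
$\|G\tau'\|_{H^1}^2=\int G\tau'\,\D\tau'\le C\delta_0^2$. As
$|\nabla G|\le CG$ for $|x|\ge1$, we also have
$|\nabla G(\tau-\tau')|\le C\delta_0$ on $B_z$. Hence
\begin{equation} \label{gradphi}
\|\nabla\phi\|_{L^2(B_z)}\le C\delta_0\,.
\end{equation}
Since $\frac12+\frac18=\frac58$, it follows from (\ref{CZ}) that
$$ v\mapsto G\big[(\phi-1)\Delta v+2\nabla\phi\cdot\nabla v\big] $$
has norm at most $C\delta_0$ in $V_a$. We fix $\delta_0$ so that this
norm is at most $\frac12$. The Neumann series then solves the first
equation in (\ref{veq}), with the stated bound. The function
$u=\phi v$ is continuous and belongs to $H^1$. From (\ref{product})
and $A\phi=1+\tau$ we get $Au=f+v\tau=f+u\nu$, which gives the
remaining claims. \quad\QED \vspace{3mm}

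For $\rho$ as above and $v\in V_a$ we define
$$ (L_\rho v)(x)=\int G(x-y)\big(v(x)-v(y)\big)\,\D\rho(y)\,, $$
the integrand being zero at $y=x$. This is a continuous function,
equal almost everywhere to $v\,G\rho-G(v\rho)$. Put
$$ \eta=\sigma-\tau\,,\qquad\psi=\phi_Y-\phi=G\eta\,,\qquad
\eps_3=\sup_z\|\psi\|_{L^3(B_z)}\,. $$
We have $\|\psi\|_{L^6(B_z)}\le C(1+S)$. This gives
$\eps\le C(1+S)$ and, by H\"older's inequality,
\begin{equation} \label{eps3}
\eps_3^2\le C(1+S)\,\eps\,.
\end{equation}

\begin{lemma} \label{residual}
For $v\in V_a$ the function $r=L_\eta v$ satisfies
\begin{equation} \label{req}
Ar=-2\,{\rm div}(\psi\nabla v)+\psi\Delta v\,.
\end{equation}
Its norm in $W^{1,24/11}_a$, and hence in $H^1_a$ and $L^\infty_a$,
is at most $C\eps_3\|v\|_{V_a}$.
\end{lemma}
{\sl Proof:} The equation follows from (\ref{product}). By H\"older's
inequality, $\psi\nabla v$ and $\psi\Delta v$ are bounded by
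$C\eps_3\|v\|_{V_a}$ in $L^{24/11}_a$ and $L^{24/23}_a$,
respectively. Since $A$ is injective on tempered distributions, it
suffices to apply (\ref{CZ}) and the embedding
$W^{2,24/23}\subset W^{1,24/11}$. \quad\QED \vspace{3mm}

\noindent{\sl Proof of Theorem~\ref{twosided}:} Put $D=R_Y-R_\nu$.
Let $f$ and $f'$ be unit vectors of $L^2$ supported in $B_a$ and
$B_b$. To $f$ we associate $g=Gf$ and the functions $v,r$ of the two
lemmas. Primes denote the same objects for $f'$. With
$\EE(u,u')=\int(\nabla u\cdot\nabla u'+uu')$, we claim that
\begin{eqnarray}
(f',Df) &=& \int\psi\,(fv'+f'v-vv')
-\int(2\phi\psi+\psi^2)\,\nabla v\cdot\nabla v' \nonumber \\
&& +\;\EE(r,r')+(r',\Lambda^{-1}r)_{\ell^2(Y)}\,. \label{identity}
\end{eqnarray}

Consider the charges $c_y=q_yv(y)$. From $\Lambda q=1$ we get
$\Lambda c=v+L_\sigma v$ on $Y$, while the second equation in
(\ref{veq}) reads $v+L_\tau v=g$. Thus $\Lambda c=g+r$ on $Y$. All
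these sequences are square summable, so $c\in D(\Lambda)$ and
$$ (g',\Lambda^{-1}g)=(c',g)-(r',c)+(r',\Lambda^{-1}r)\,. $$
By (\ref{krein}) the left-hand side is $(f',(R_Y-G)f)$. On the other
hand, symmetry and (\ref{veq}) give
$(f',(R_\nu-G)f)=\int gv'\,\D\tau$. Therefore
\begin{equation} \label{step}
(f',Df)=\int gv'\,\D\eta-\int vr'\,\D\sigma+(r',\Lambda^{-1}r)\,.
\end{equation}
Using $G(v'\eta)=v'\psi-r'$ and $G(v\sigma)=v\phi+v\psi-g-r$ we find
\begin{eqnarray*}
\int gv'\,\D\eta &=& \int f\,(v'\psi-r')\,, \\
\int vr'\,\D\sigma &=& \EE(G(v\sigma),r')
\;=\;\EE(v\phi+v\psi,r')-\int fr'-\EE(r,r')\,.
\end{eqnarray*}
Here $\EE$ pairs $W^{1,24/13}$ with $W^{1,24/11}$. The second line
follows by approximating $r'$ by test functions in the latter space,
hence also uniformly. For $u\in W^{1,24/13}\subset L^{24}$, equation
(\ref{req}) gives
$\EE(u,r')=\int\psi\,(2\nabla u\cdot\nabla v'+u\Delta v')$. Together
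with the first equation in (\ref{veq}) for $v'$, this yields
\begin{eqnarray*}
\EE(v\phi,r') &=& \int\psi\,\big[2\phi\,\nabla v\cdot\nabla v'
+v(v'-f')\big]\,, \\
\EE(v\psi,r') &=& \int\psi^2\,\nabla v\cdot\nabla v'
+\int\big[\nabla(v\psi^2)\cdot\nabla v'+v\psi^2\Delta v'\big]\,.
\end{eqnarray*}
The last integral vanishes, because $v\psi^2\in W^{1,p}$ for all
$p<2$. Substitution into (\ref{step}) proves (\ref{identity}).

Each term of (\ref{identity}) is linear or quadratic in $\psi$. Let
$\omega(z)=\e^{-(|z-a|+|z-b|)/4}$. By the two lemmas and H\"older's
inequality, the disc $B_z$ contributes at most
$C(\eps+\eps_3^2)\,\omega(z)$ to the three integrals. The last term
is bounded by
$$ C\eps_3^2\sum_{y,y'}\omega(y)\,|\Lambda^{-1}(y,y')|\,
\e^{|y-y'|/4}\le CS\eps_3^2\sum_{z\in\Z^2}\omega(z)\,. $$
Since $\sum_{z\in\Z^2}\omega(z)\le C\e^{-|a-b|/8}$, we conclude from
(\ref{eps3}) that
\begin{equation} \label{decay}
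\|1_{B_b}D\,1_{B_a}\|\le C(1+S)^2\,\eps\,\e^{-|a-b|/8}\,.
\end{equation}
Schur's test for the decomposition of the plane into unit squares
$U_a$ centred at $a\in\Z^2$ now gives the upper bound in
(\ref{main}).

To get the lower one, note that by Lemma~\ref{regular} the series
$\sum_aR_\nu1_{U_a}$ converges boundedly to a solution of
(\ref{phi}), that is, to $\phi$. Since $\sum_aG1_{U_a}=1$, it follows
from (\ref{krein}), (\ref{S}) and dominated convergence that
$\sum_aR_Y1_{U_a}=\phi_Y$. Thus
\begin{equation} \label{sum}
\psi=\sum_{a\in\Z^2}D1_{U_a}\qquad\mbox{in }L^2_{\rm loc}\,.
\end{equation}
On $B_z$ we estimate the sum of the terms with $|a-z|\le\ell$ by
means of $\|D\|$, and the others by (\ref{decay}). For $\ell\ge1$
this gives
$$ \eps\le C\ell\,\|D\|+C(1+S)^2\,\e^{-\ell/16}\,\eps\,. $$
If $\ell$ is a large multiple of $\log(2+S)$, the last term is at
most $\eps/2$. \quad\QED \vspace{3mm}

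For bounded $S$ the theorem also bounds $\|R_Y\|$. By (\ref{move}),
$\varrho(H_{Y,\alpha},H_\nu)$ is then comparable to $\eps$, with
constants depending only on $\kappa$ and the bound on $S$. In what
follows, weak convergence of measures refers to bounded continuous
test functions.

\begin{corollary} \label{equiv}
Let $\nu$ be a finite Kato measure and $\kappa$ admissible. Let $H_n$
be point-interaction Hamiltonians with bounded stability constants,
and suppose that the measures $|\sigma_n|$ given by (\ref{phiY}) are
tight. Then strong resolvent convergence $H_n\to H_\nu$, norm
resolvent convergence, and weak convergence $\sigma_n\to\tau$ are
equivalent.
\end{corollary}
{\sl Proof:} Strong resolvent convergence implies $D_n\to0$ strongly,
by (\ref{move}). Then (\ref{decay}) and (\ref{sum}) give $\psi_n\to0$
in $L^2_{\rm loc}$. Hence $\eta_n=A\psi_n$ tends to zero in
distributions, and by tightness weakly.

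Suppose next that $\eta_n\to0$ weakly. The kernel $G*G$ is bounded
and uniformly continuous, so $(G*G)\eta_n\to0$ boundedly and locally
uniformly. By tightness,
$\|\psi_n\|_2^2=\int(G*G)\eta_n\,\D\eta_n\to0$, and
Theorem~\ref{twosided} gives norm convergence. \quad\QED \vspace{3mm}

By Lemma~\ref{stable}(b), the corollary applies whenever the centres
stay in a bounded region and the operators $H_n$ have a common lower
bound.


\section{Approximation with prescribed coupling constants}
\label{prescribed}

Let $\nu\ne0$ be a finite Kato measure. We consider Hamiltonians
$H_n$ with finite sets of centres $Y_n$ and nonzero coupling
constants $\alpha_{n,y}$, and put
$$ \nu_n=\sum_{y\in Y_n}\alpha_{n,y}^{-1}\,\delta_y\,. $$
The choice made in \cite{EN} is $\nu\ge0$ and
$\alpha_{n,y}=|Y_n|/\nu(\R^2)$.

\begin{theorem} \label{criterion}
Suppose that
\begin{equation} \label{H1}
\nu_n\to\nu\quad\mbox{and}\quad|\nu_n|\to|\nu|\quad\mbox{weakly,}
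\end{equation}
and that for some $\lambda>0$
\begin{equation} \label{H2}
\limsup_{n\to\infty}\,\max_{y\in Y_n}\sum_{y'\ne y}
G_\lambda(y-y')\,|\alpha_{n,y'}|^{-1}<1\,.
\end{equation}
Then $H_n\to H_\nu$ holds in the norm resolvent sense if and only if
it holds in the strong resolvent sense. A sufficient condition for
this is
\begin{equation} \label{energy}
\iint_{x\ne y}G_\lambda(x-y)\,\D|\nu_n|\,\D|\nu_n|\;\to\;
\iint G_\lambda(x-y)\,\D|\nu|\,\D|\nu|\,.
\end{equation}
If all the coupling constants have the same sign, positive or
negative, then (\ref{energy}) is also necessary.
\end{theorem}

The first two hypotheses of \cite[Thm.~3.1]{EN} imply (\ref{H1}) and
(\ref{H2}). Consequently, that theorem holds with norm resolvent
convergence, and its third hypothesis may be replaced by
(\ref{energy}).

We begin with some consequences of (\ref{H1}). The measures $|\nu_n|$
are tight, and their largest atoms tend to zero because $|\nu|$ has
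none. Hence the diagonal is negligible in double integrals of bounded
kernels. As $G_\lambda-G_\kappa$ extends to a bounded continuous
function, (\ref{energy}) does not depend on $\lambda$. For
$G=G_\kappa$ with any $\kappa>0$ we write
$$ (T_n\chi)(x)=\int_{y\ne x}G(x-y)\,\chi(y)\,\D\nu_n(y)\,. $$

\begin{lemma} \label{consistent}
Under (\ref{H1}), the condition (\ref{energy}) is equivalent to
\begin{equation} \label{UI}
\lim_{t\to\infty}\,\limsup_{n\to\infty}\iint_{x\ne y}
\big(G(x-y)-t\big)_+\,\D|\nu_n|\,\D|\nu_n|=0\,.
\end{equation}
It implies $\int|T_n\chi-G(\chi\nu)|\,\D|\nu_n|\to0$ for every
bounded continuous $\chi$.
\end{lemma}
{\sl Proof:} Split $G=\min(G,t)+(G-t)_+$. The first kernel is bounded
and uniformly continuous, so its double integrals converge, which
gives the equivalence. Its contribution to $T_n\chi-G(\chi\nu)$ tends
to zero boundedly and locally uniformly, hence in $L^1(|\nu_n|)$ by
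tightness. The contribution of the second kernel is small for large
$t$, by (\ref{UI}) and (\ref{Kato}). \quad\QED \vspace{3mm}

\noindent{\sl Proof of Theorem~\ref{criterion}:} Take an admissible
$\kappa\ge2\lambda$. The numbers $w_y=1/\Lambda_\kappa(y,y)$ satisfy
$w_y\alpha_{n,y}\to1$ uniformly. We may thus redefine $\nu_n$ as
$\sum w_y\delta_y$ without affecting (\ref{H1})--(\ref{energy}). For
large $n$, Lemma~\ref{stable}(a) applies with a common bound
$\theta<1$, so the stability constants are bounded. The operator
$T_n$ has norm at most $\theta$ in $\ell^\infty(Y_n)$ and, since $G$
is even, in $L^1(|\nu_n|)$. The equation $\Lambda q=1$ means that
$$ \sigma_n=\varphi_n\nu_n\,,\qquad\varphi_n=1+T_n\varphi_n\,. $$
Hence $|\sigma_n|\le|\nu_n|/(1-\theta)$, and Corollary~\ref{equiv}
gives the first assertion.

Assume (\ref{energy}). On $Y_n$ we have
$(1-T_n)(\varphi_n-\phi)=T_n\phi-G(\phi\nu)$, so
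Lemma~\ref{consistent} yields
$\int|\varphi_n-\phi|\,\D|\nu_n|\to0$. Therefore
$\sigma_n\to\phi\nu=\tau$ weakly, and the operators converge.

Conversely, suppose that the signs agree and $\sigma_n\to\tau$
weakly. For positive couplings $\varphi_n\ge1$. For negative ones the
contraction $\varphi\mapsto1+T_n\varphi$ preserves the set
$\{1-\theta\le\varphi\le1\}$. In both cases
$\sigma_n\otimes\nu_n\ge(1-\theta)\,|\nu_n|\otimes|\nu_n|$. Moreover,
$$ \iint_{x\ne y}G\,\D\sigma_n\D\nu_n=\int(\varphi_n-1)\,\D\nu_n
\;\to\;\int(\phi-1)\,\D\nu=\iint G\,\D\tau\,\D\nu\,. $$
The double integrals of $\min(G,t)$ converge too, and hence so do
those of $(G-t)_+$. Their limit $\iint(G-t)_+\,\D\tau\,\D\nu$ tends
to zero as $t\to\infty$, which proves (\ref{UI}). \quad\QED
\vspace{3mm}

The existence of suitable centres need not be assumed.

\begin{corollary} \label{exist}
For every finite Kato measure $\nu\ne0$ there are finite sets
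$Y_n\subset{\rm supp}\,\nu$ which satisfy (\ref{H1})--(\ref{energy})
with
$$ \alpha_{n,y}=\frac{|Y_n|}{|\nu|(\R^2)}\,\varsigma(y)\,,\qquad
\varsigma=\frac{\D\nu}{\D|\nu|}=\pm1\,. $$
\end{corollary}
{\sl Proof:} Take the first $n$ terms of a sequence of independent
points with the law $|\nu|/|\nu|(\R^2)$. Almost surely they are
distinct and (\ref{H1}) holds. So does (\ref{energy}), by the strong
law for $U$-statistics: the average of an integrable symmetric kernel
over the pairs of distinct sample points converges almost surely to
its mean \cite[Sec.~5.4]{Se}. Fix such a sample, and choose $\lambda$
with $G_\lambda|\nu|\le\frac14$. Lemma~\ref{consistent}, applied to
$|\nu_n|$ and $\chi=1$, shows that the sum in (\ref{H2}) exceeds
$\frac12$ at $o(n)$ points only. We delete them, which changes the
couplings by a factor $1+o(1)$. Now (\ref{H1}) and (\ref{H2}) hold,
and (\ref{UI}) is preserved. \quad\QED


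\section{Approximation at the optimal rate} \label{optimal}

Theorem~\ref{twosided} suggests that we choose the charges first and
the couplings afterwards. Given $\sigma=\sum q_y\delta_y$ with
$q_y\ne0$, the equation $\Lambda q=1$ holds if $\alpha_y$ is defined
by
\begin{equation} \label{tuned}
\Lambda_\kappa(y,y)=\frac1{q_y}\Big(1+\sum_{y'\ne y}
G_\kappa(y-y')\,q_{y'}\Big)\,.
\end{equation}
The task then becomes one of finding a good and stable quadrature
formula $\sigma$ for the measure $\tau$. We construct it from an
adaptive partition in the manner of Birman and Solomyak \cite{BS}.
The lower bound uses a test function vanishing at the nodes, as is
usual for quadrature formulae \cite{No}.

\begin{theorem} \label{rate}
Let $\nu\ne0$ be a Kato measure with support $\Gamma$, and let
$0<s\le2$. Suppose that for $0<h\le1$ the part of $\Gamma$ in any
unit disc can be covered by $Mh^{-s}$ discs of radius $h$; for $s=2$
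this is no restriction. \\[1mm]
(a) For every large $N$ there are a uniformly discrete
$Y\subset\Gamma$, with at most $N$ points in each unit disc, and real
coupling constants such that
$$ \varrho(H_{Y,\alpha},H_\nu)\le C\,N^{-1/2-1/s}\,. $$
If $\Gamma$ is compact, one can require $|Y|\le N$. \\[1mm]
(b) Suppose in addition that $|\nu|(B(x,h))\le Mh^s$ for all $x$ and
$h\le1$, and let $\Omega$ be an open disc with $|\nu|(\Omega)>0$. If
$Y\subset\Omega$ has at most $N$ points, $N\ge1$, and $H'$ is any
self-adjoint extension in $L^2(\R^2)$ of $-\Delta$ on
$C_0^\infty(\Omega\setminus Y)$, then
$$ \varrho(H',H_\nu)\ge c\,N^{-1/2-1/s}\,. $$
The constants $C$ and $c>0$ do not depend on $N$, $Y$ or $H'$.
\end{theorem}
{\sl Proof:} (a) We fix an admissible $\kappa$ and scale it to one,
which affects only the constants. Let $h$ be a small power of
$\frac12$.

\emph{The centres.} Start from the half-open dyadic squares of side
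$h$ which meet $\Gamma$. Divide a square $Q$ of side $\ell_Q$ into
four as long as $\ell_Q\,|\tau|(Q)>h^{1+s}$. A unit dyadic square $U$
has $|\tau|(U)\le C$, so it contains at most $C\ell h^{-1-s}$ divided
squares of side $\ell$. Summing over the dyadic $\ell\le h$, we see
that the process ends with at most $Ch^{-s}$ squares in $U$. They
satisfy
\begin{equation} \label{partition}
\sum_{Q\subset U}\big(\ell_Q\,|\tau|(Q)\big)^2\le Ch^{2+s}\,.
\end{equation}
By Carath\'eodory's theorem, each of the measures $\tau_\pm|_Q$ has
the same mass and first moments as a positive measure with at most
three atoms in $\Gamma\cap\overline Q$. We make this replacement, and
then move every atom to a nearest point of a fixed maximal
$h^4$-separated subset of $\Gamma$. Adding all the atoms with their
signs and discarding zero charges, we obtain
$\sigma=\sum_{y\in Y}q_y\delta_y$. The set $Y$ is $h^4$-separated and
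has at most $Ch^{-s}$ points in a unit disc. We define $\alpha$ by
(\ref{tuned}).

\emph{The quadrature error.} For $F\in H^2(\R^2)$ and each $Q$, the
Sobolev and Poincar\'e inequalities give an affine function $P$ with
$|F-P|\le C\ell_Q\|\nabla^2F\|_{L^2(Q)}$ on $\overline Q$. The first
replacement is exact on affine functions. By (\ref{partition}) and
the Schwarz inequality, it changes $\int_UF\,\D\tau$ by at most
$Ch^{1+s/2}\|F\|_{H^2(U)}$. Since $H^2\subset C^{1/2}$, moving the
atoms adds at most $Ch^2\|F\|_{H^2(U^*)}$, where $U^*$ is the
concentric square of side three. Thus
$$ \Big|\int F\,\D(\sigma-\tau)\Big|\le Ch^{1+s/2}
\sum_U\|F\|_{H^2(U^*)}\,. $$
Taking $F=Gf$ with $f$ supported in $B_z$ and using (\ref{CZ}), we
get
\begin{equation} \label{quadr}
\sup_z\|G(\sigma-\tau)\|_{L^2(B_z)}\le Ch^{1+s/2}\,.
\end{equation}

\emph{Stability.} Fix $y\in Y$ and consider
$\sum_{y'\ne y}G_{1/2}(y-y')|q_{y'}|$. The atoms coming from $Q$ have
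total absolute mass $|\tau|(Q)$ and lie within $2h$ of every point of
$Q$. If ${\rm dist}(y,Q)\ge4h$, such an atom $y'$ satisfies
$|y-y'|\ge\frac12|y-x|$ for all $x\in Q$. These squares therefore
contribute at most $(G_{1/4}|\tau|)(y)\le2\delta_0$. The others lie
in $B(y,6h)$, whose $|\tau|$-measure is at most
$4\pi\delta_0/K_0(3h/2)$ by (\ref{adm}). Using the separation of $Y$
we obtain
$$ \sum_{y'\ne y}G_{1/2}(y-y')\,|q_{y'}|\le2\delta_0+2\delta_0\,
\frac{K_0(h^4/2)}{K_0(3h/2)}\le12\,\delta_0\le\frac14 $$
for small $h$, because the ratio tends to four. Now (\ref{tuned})
gives $|w_y|\le\frac43|q_y|\le C$, and Lemma~\ref{stable}(a) applies
with $\theta\le\frac13$. The sequence $q_y/w_y$ is the unique bounded
solution of $\varphi=1+G'W\varphi$, so by (\ref{neumann}) our
$\sigma$ is the measure defined in (\ref{phiY}).
Theorem~\ref{twosided} and (\ref{quadr}) yield
$\varrho(H_{Y,\alpha},H_\nu)\le Ch^{1+s/2}$. It remains to take $h$
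comparable to a sufficiently large multiple of $N^{-1/s}$.

(b) Fix an admissible $\kappa$ and a real $\chi\in C_0^\infty$ equal
to one on $\Omega$. By (\ref{product}) and (\ref{gradphi}), the
function $u=\chi\phi$ belongs to $D(H_\nu)$. For
$F\in C_0^\infty(\Omega\setminus Y)$ we have
$(H'-i)^{-1}(-\Delta-i)F=F$, and hence
\begin{eqnarray*}
\lefteqn{\Big((H_\nu+i)u,\,\big[(H_\nu-i)^{-1}-(H'-i)^{-1}\big]
(-\Delta-i)F\Big)} \\
&& \qquad\qquad=\;(u,-\Delta F)-(H_\nu u,F)\;=\;\int F\,\D\tau\,.
\end{eqnarray*}
Consequently,
\begin{equation} \label{fool}
\Big|\int F\,\D\tau\Big|\le C\,\varrho(H',H_\nu)\,\|F\|_{H^2}\,.
\end{equation}
Fix a real $\vartheta\in C_0^\infty(\Omega)$ with $|\vartheta|\le1$
and $\int\vartheta\,\D\tau=2c_0>0$. Let $\chi_h$ be the indicator
function of
$$ \{x:\,{\rm dist}(x,\Gamma)<h\}\setminus\bigcup_{y\in Y}B(y,h)\,, $$
smoothed by a standard mollifier supported in $B(0,h/2)$, and put
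$F=\vartheta\chi_h$. Then $F\in C_0^\infty(\Omega\setminus Y)$. Its
support has area at most $Ch^{2-s}$, so
$\|F\|_{H^2}\le Ch^{-1-s/2}$. On $\Gamma$ we have $\chi_h=1$ outside
the discs $B(y,2h)$, whence $\int F\,\D\tau\ge2c_0-2MN(2h)^s$. This
is at least $c_0$ if $h$ is a small fixed multiple of $N^{-1/s}$, and
(\ref{fool}) gives the claim. \quad\QED \vspace{3mm}

Part (b) allows centres outside $\Gamma$, and boundary conditions
which couple different centres. For a nonzero bounded potential the
theorem gives the optimal order $N^{-1}$. For graphs it gives the
following.

\begin{corollary} \label{graphs}
Let $\Gamma$ be a finite union of compact regular $C^1$ arcs and
halflines, and let $\nu=\gamma\,\delta(x-\Gamma)\ne0$ with a bounded
real Borel function $\gamma$. The infimum of
$\varrho(H_{Y,\alpha},H_\nu)$ over the configurations with at most
$N$ centres per unit disc is of the exact order $N^{-3/2}$. If there
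are no halflines, this order is attained with at most $N$ centres in
all, lying on $\Gamma$ and having a common coupling constant.
\end{corollary}
{\sl Proof:} Both parts of the theorem apply with $s=1$, so only the
common coupling needs an argument. Take the finite configuration of
part (a) with at most $N/2$ centres. For a large number $L$, give
each $y$ a partner $y^*\in\Gamma$ with $G(y-y^*)=L-2\Lambda(y,y)$,
and choose the coupling so that all the diagonal entries of the new
matrix equal $L$. Write its quadratic form in the basis
$e_y^\pm=\frac12(\delta_y\pm\delta_{y^*})$. As $L\to\infty$ we have
$y^*\to y$. The block of the vectors $e_y^+$ tends to $\Lambda$, the
diagonal entries for $e_y^-$ tend to infinity, and all other entries
tend to zero. Since $Ge_y^+\to G\delta_y$ and $Ge_y^-\to0$ in $L^2$,
the new resolvent tends to $R_Y$ in norm by (\ref{krein}).
\quad\QED \vspace{3mm}

The spectra of two bounded normal operators are at Hausdorff distance
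at most the norm of their difference. Hence in any bounded energy
interval, each spectral point of $H_\nu$ or of the approximating
operator lies within $\OO(N^{-3/2})$ of the spectrum of the other.
This applies, in particular, to the infinite stars studied in
\cite{EN}.


\section{Ring graphs} \label{ring}

Let $\Gamma$ be a circle of radius $R$ and $\gamma\ne0$ a constant.
Then $\nu=m\mu$, where $m=2\pi R\gamma$ and $\mu$ is the normalized
arc length. We place $N$ equidistant centres on $\Gamma$, write their
common coupling constant as
\begin{equation} \label{ringalpha}
\alpha_N=\frac Nm-\frac1{2\pi}\log\frac NR+\beta_N\,,
\end{equation}
and denote the Hamiltonian by $H_N$.

\begin{proposition} \label{ringrate}
If $\beta_N=o(N)$, then for large $N$ the distance
$\varrho(H_N,H_\nu)$ lies between two positive constant multiples of
$|\beta_N|N^{-1}+N^{-3/2}$.
\end{proposition}
{\sl Proof:} Write $G_\kappa(x)=-\frac1{2\pi}\log|x|+k(x)$, so that
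$\Lambda(y,y)=\alpha_N-k(0)$. Let $I$ be the constant value of
$G_\kappa\mu$ on $\Gamma$. The singularity of $k$ is of the type
$|x|^2\log|x|$. Hence $k(y-\cdot)$ has an integrable second
derivative along $\Gamma$, and the trapezoidal rule integrates it
with error $\OO(N^{-2})$. Since $\prod_{y'\ne y}|y-y'|=NR^{N-1}$ and
$\int\log|y-x|\,\D\mu(x)=\log R$, we obtain for every $\kappa>0$
\begin{equation} \label{ringsum}
\frac1N\Big(k(0)+\sum_{y'\ne y}G_\kappa(y-y')\Big)
=I-\frac{\log(N/R)}{2\pi N}+\OO(N^{-2})\,.
\end{equation}
Let $\kappa$ be admissible. Formula (\ref{ringsum}) for $\kappa/2$
gives $\theta\le\delta_0+o(1)$ in Lemma~\ref{stable}(a), so $S$ stays
bounded.

By symmetry $\tau=p\mu$ and $\sigma=p_N\mu_N$, where $\mu_N$ is the
normalized counting measure of the centres. From (\ref{phi}) we get
$p^{-1}=m^{-1}-I$, while $\Lambda q=1$ and (\ref{ringsum}) give
$$ p_N^{-1}=p^{-1}+\beta_NN^{-1}+\OO(N^{-2})\,. $$
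The trace of $F\in H^2(\R^2)$ lies in $H^{3/2}(\Gamma)$. In terms of
its Fourier coefficients,
$$ \Big|\int F\,\D(\mu_N-\mu)\Big|=\Big|\sum_{j\ne0}\hat F(jN)\Big|
\le CN^{-3/2}\|F\|_{H^2}\,. $$
Thus $\phi_Y-\phi=(p_N-p)\,G\mu+\OO(N^{-3/2})$ in $L^2$.
Theorem~\ref{twosided} now gives the upper bound, as well as
$|\beta_N|N^{-1}\le C\varrho(H_N,H_\nu)+CN^{-3/2}$. Finally,
$N^{-3/2}\le C\varrho(H_N,H_\nu)$ by Theorem~\ref{rate}(b).
\quad\QED \vspace{3mm}

The coupling $\alpha_N=N/m$ of \cite{EN} therefore has an error of
the exact order $N^{-1}\log N$. This is consistent with the apparent
exponent below one in the computations reported there. The explicit
choice $\beta_N=0$ attains the optimal order, for either sign of
$\gamma$.

We close with two examples concerning the hypotheses of
Theorem~\ref{criterion}. In both of them $m>0$ and all the couplings
equal $|Y|/m$.

\begin{example}
{\rm (a) Give each of the $N$ equidistant points a partner on
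$\Gamma$ at the distance $\e^{-\pi N/m}$. The partner adds
$\frac14+o(1)$ to the sum in (\ref{H2}). Hence (\ref{H1}) and
(\ref{H2}) hold, but the limit of the energies exceeds the right-hand
side of (\ref{energy}) by $m/4$. The operators do not converge to
$H_\nu$, even in the strong resolvent sense. \\[1mm]
(b) Add just one point of $\Gamma$, at an arc distance
$d\le\pi R/N$ from one of the $N$ equidistant points. Fix an
admissible $\kappa$. For large $N$ and $d=\pi R/N$ the matrix
$\Lambda_\kappa$ is diagonally dominant and positive definite, while
for small $d$ it has a negative eigenvalue. Choose $d=d_N$ so that
its lowest eigenvalue is zero. Nonnegativity of the $2\times2$ minor
shows that the value of $G_\kappa$ on the close pair is $\OO(N)$. The
extra point thus changes the energy by $\OO(N^{-1}\log N)$, so
(\ref{H1}) and (\ref{energy}) hold. However, $-\kappa^2$ is an
eigenvalue of all these operators and a regular point of $H_\nu$.
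Norm resolvent convergence fails, and so (\ref{H2}) cannot be
omitted.}
\end{example}


\end{document}
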